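\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\C}{\mathsf C}
\newcommand{\A}{\mathsf A}
\newcommand{\Cbar}{\overline{\mathsf C}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\SSeq}{\mathsf{SSeq}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\dpw}{\mathrm{dp}}
\newcommand{\ho}{\mathrm h}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Op}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\Com}{\mathrm{Com}^{\vee}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\one}{\mathbf 1}
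\newcommand{\sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hT}{\widehat T}
\newcommand{\hF}{\widehat F}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hSym}{\widehat{\operatorname{Sym}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\indec}{\operatorname{indec}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Conilpotence of divided power coalgebras]{Conilpotence of divided power coalgebras via partition complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an $\mathbb E_\infty$-ring. We prove that the conilpotent divided power coalgebras over $R$, in the sense of Francis and Gaitsgory, form a full subcategory of all cocommutative divided power coalgebras if and only if all but finitely many primes are invertible in $\pi_0R$. Conilpotence is thus a property in $p$-local spectra and over every field, but is additional structure in spectra and over $\Z$. When it is a property, we show that it can be checked in the homotopy category, and over a field it can be checked on homology.

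It follows that the spectral Lie operad has good completion over $R$, in the sense of Heuts, under exactly the same condition on $R$. In particular, the homological completion of a $p$-local spectral Lie algebra always agrees with its nilpotent completion, while integrally even an abelian spectral Lie algebra need not be nilcomplete.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{fg}, Francis and Gaitsgory formulated Koszul duality for an operad $\Op$ in a stable symmetric monoidal $\infty$-category $\C$ as an adjunction between $\Op$-algebras and coalgebras over the comonad
$$T(X)=\bigoplus_{n\geq 1}\big(\Q(n)\otimes X^{\otimes n}\big)_{h\Sigma_n},$$
where $\Q$ is the bar construction of $\Op$. We call these coalgebras \emph{conilpotent}. If one asks only for coherent cooperations $X\to(\Q(n)\otimes X^{\otimes n})_{h\Sigma_n}$, without assembling them into a map to the direct sum, one obtains the \emph{divided power coalgebras} over $\Q$. The two notions are related by a functor
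$$\Phi:\Coalg^{\nil}_{\Q}(\C)\to\Coalg^{\dpw}_{\Q}(\C).$$
For ordinary vector spaces $\Phi$ is fully faithful, since a direct sum is a subspace of the corresponding product. In a stable $\infty$-category, however, a factorization through the direct sum is a choice. Gaitsgory and Rozenblyum conjectured that $\Phi$ is nevertheless fully faithful in characteristic zero \cite[Chapter 6, \S 2.8]{gr}. Heuts studied $\Phi$ for arbitrary $\C$ and pointed out that the question arises already for the commutative cooperad $\Com$ \cite[\S 2]{heuts}.

In this paper we settle the question for $\Com$ over every $\mathbb E_\infty$-ring. This is the cooperad Koszul dual to the spectral Lie operad, and our main concern is what happens away from characteristic zero. The answer depends on the ground ring: no single prime obstructs full faithfulness, but any infinite set of noninvertible primes does. We also identify the image of $\Phi$ whenever it is fully faithful, and we determine the rings over which the two standard completions of spectral Lie algebras agree.

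\subsection{Conilpotence as a property}

Our principal result is the following.

\begin{thm}[Theorems \ref{thm:recognition}, \ref{thm:finite} and \ref{thm:infinite}]\label{thm:intro1}
Let $R$ be an $\mathbb E_\infty$-ring. The functor
$$\Phi:\Coalg^{\nil}_{\Com}(\Mod_R)\to\Coalg^{\dpw}_{\Com}(\Mod_R)$$
is fully faithful if and only if all but finitely many primes are invertible in $\pi_0R$.
\end{thm}

No connectivity or finiteness hypothesis is imposed on $R$ or on the coalgebras. Full faithfulness holds over $\sph_{(p)}$, $\Z_{(p)}$ and $\mathbb F_p$, and fails over $\sph$, $\Z$, $MU$ and $KU$.

The positive half of the theorem is not confined to module categories. It applies, for example, to $K(n)$-local and $T(n)$-local spectra, and it comes with a recognition principle.

\begin{thm}[Theorems \ref{thm:recognition} and \ref{thm:finite}]\label{thm:intro2}
Let $\C$ be a presentably symmetric monoidal stable $\infty$-category in which all but finitely many primes are invertible, and let $\Q=\Com$. Then $\Phi$ is fully faithful. A divided power coalgebra $D$ is in its essential image if and only if the cooperations of $D$ are the components of a map $D\to T(D)$ that is counital and coassociative in the homotopy category of $\C$.
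\end{thm}

None of the higher coherences required of a conilpotent coalgebra need therefore be checked. Over a field the criterion takes the form familiar from algebra.

\begin{cor}[Corollary \ref{cor:criteria}]
Let $k$ be a field of any characteristic. A cocommutative divided power coalgebra $D$ in $\Mod_k$ admits a conilpotent structure if and only if every class in $\pi_*D$ is annihilated by all but finitely many of the cooperations $D\to(D^{\otimes n})_{h\Sigma_n}$. The space of such structures is then contractible.
\end{cor}

We deduce Theorem \ref{thm:intro2} from a statement about general cooperads, whose hypothesis is that the cobar complex in arity $w$ is split exact in a range that grows with $w$. We do not claim that this hypothesis is necessary for a general cooperad. It is similar in spirit to the finiteness conditions on $\operatorname{Ext}$ used by Positselski to compare comodules over a conilpotent coalgebra with modules over the dual algebra \cite{positselski}. For $\Com$ we verify it by means of the calculation of the fixed points of $p$-groups on partition complexes, due to Arone, Dwyer and Lesh \cite{adl} and Arone and Brantner \cite{ab}. The negative half of Theorem \ref{thm:intro1} relies on May's nilpotence conjecture, proved by Mathew, Naumann and Noel \cite{mnn}.

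\subsection{From coalgebras to spectral Lie algebras}

Each of the two categories of coalgebras gives rise to a completion of $\Op$-algebras, namely the unit of the corresponding Koszul duality adjunction. Conilpotent coalgebras yield the \emph{homological completion}, a Bousfield--Kan completion with respect to Andr\'e--Quillen homology. Heuts proved that divided power coalgebras yield the \emph{nilpotent completion} \cite[Theorem 2.1]{heuts}. He defined $\Op$ to have \emph{good completion} if every trivial $\Op$-algebra is nilcomplete, and showed that the two completions then agree \cite[\S 2]{heuts}.

Earlier convergence theorems in Koszul duality, such as those of Francis and Gaitsgory \cite{fg}, Ching and Harper \cite{ch}, and Brantner and Mathew \cite{bm}, assume that $\C$ is pro-nilpotent or that the algebras satisfy connectivity or finiteness conditions. Petersen, Roca i Lucio and Yalin recently constructed the first example of an operad without good completion, working with chain complexes over a field \cite{pry}. By Lemma \ref{lem:good} below, their example also shows that full faithfulness of $\Phi$ requires some hypothesis on the cooperad. For the spectral Lie operad $\Lie$ \cite{ching}, we obtain a complete answer.

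\begin{thm}[Theorem \ref{thm:lie}]\label{thm:intro3}
Let $R$ be an $\mathbb E_\infty$-ring. The following conditions are equivalent.
\begin{enumerate}
\item All but finitely many primes are invertible in $\pi_0R$.
\item The operad $\Lie$ has good completion in $\Mod_R$.
\item For every spectral Lie algebra in $\Mod_R$, the natural map from the homological completion to the nilpotent completion is an equivalence.
\end{enumerate}
\end{thm}

\subsection{Structure of this article}

Section \ref{sec:coalgebras} recalls the two categories of coalgebras and the cobar complex of a cooperad. In Section \ref{sec:recognition} we prove the recognition theorem for cooperads with asymptotically acyclic cobar complex (Theorem \ref{thm:recognition}). We show in Section \ref{sec:finite} that $\Com$ is such a cooperad when only finitely many primes are noninvertible. Section \ref{sec:infinite} treats the case of infinitely many primes and ends with the application to spectral Lie algebras. Two general lemmas on cosimplicial objects in additive categories are proved in Appendix \ref{appendix}.

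\subsection{Notation and conventions}

\begin{itemize}
\item Throughout, $(\C,\otimes,\one)$ is a presentable, stable, symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. An integer is \emph{invertible in $\C$} if it acts invertibly on $\one$.
\item The homotopy category of an $\infty$-category $\A$ is denoted $\ho\A$, and $[X,Y]$ is the set of morphisms from $X$ to $Y$ in $\ho\A$. For a finite group $G$, we write $\C^{BG}$ for the $\infty$-category of objects of $\C$ with $G$-action.
\item A partition $\lambda$ is identified with its set of blocks, so that $|\lambda|$ is the number of blocks. We write $\lambda\geq\mu$ if $\mu$ refines $\lambda$. The coarsest and finest partitions are $\hat 1$ and $\hat 0$.
\item The pro-object defined by a tower $X_1\leftarrow X_2\leftarrow\cdots$ is denoted $\{X_N\}_N$.
\item Coalgebras over a cooperad have no counit. We use the same symbol for a coalgebra and its underlying object.
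\item The terms \emph{$m$-acyclic} and \emph{$m$-connected}, applied to cosimplicial objects and their morphisms, are explained in Definition \ref{defn:connected}.
\end{itemize}

\section{Conilpotent coalgebras and divided power coalgebras}\label{sec:coalgebras}

In this section we fix the definitions of the objects to be compared, following \cite{fg} and \cite{heuts}.

\subsection{Cooperads and their cobar complexes}

Let $\SSeq=\prod_{w\geq1}\C^{B\Sigma_w}$ be the $\infty$-category of symmetric sequences in positive arities. It is monoidal under the composition product
$$(A\circ B)(w)=\bigoplus_{\lambda}A(\lambda)\otimes\bigotimes_{b\in\lambda}B(b),$$
where $\lambda$ runs over the partitions of $\{1,\dots,w\}$. The unit $\I$ is $\one$ concentrated in arity one. We write $\tau_NA$ for the summand of $A$ consisting of the arities at most $N$. The formula
$$\Sym_A(X)=\bigoplus_{n\geq1}\big(A(n)\otimes X^{\otimes n}\big)_{h\Sigma_n}$$
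defines a monoidal functor from $\SSeq$ to the endofunctors of $\C$.

By a \emph{cooperad} we always mean a reduced one, i.e., a coalgebra $\Q$ in $\SSeq$ whose counit $\Q\to\I$ is an equivalence in arity one. The inclusion of arity one is then a morphism of cooperads $\eta:\I\to\Q$. Iterating the formula for the composition product gives
\begin{equation}\label{eqn:chains}
\Q^{\circ j}(w)\simeq\bigoplus_{\hat1=\lambda_0\geq\dots\geq\lambda_j=\hat0}\ \bigotimes_{i=1}^{j}\ \bigotimes_{b\in\lambda_{i-1}}\Q(\lambda_i|b),
\end{equation}
where $\lambda_i|b$ is the set of blocks of $\lambda_i$ contained in $b$.

\begin{defn}
The \emph{cobar complex} of $\Q$ is the cosimplicial symmetric sequence $\Omega^\bullet$ with $\Omega^j=\Q^{\circ j}$. Its inner cofaces are given by the comultiplication of $\Q$, its two outer cofaces by $\eta$, and its codegeneracies by the counit.
\end{defn}

\begin{ex}\label{ex:com}
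The \emph{commutative cooperad} $\Com$ is the aritywise dual of the nonunital commutative operad, so that $\Com(n)=\one$ for all $n\geq 1$. Its cobar complex is dual to the simplicial bar construction of that operad. Explicitly, let $B_\bullet(w)$ be the pointed $\Sigma_w$-simplicial set obtained from the nerve of the poset of partitions of $\{1,\dots,w\}$ by collapsing all chains $\lambda_0\geq\dots\geq\lambda_j$ with $\lambda_0\neq\hat1$ or $\lambda_j\neq\hat0$. Then
$$\Omega^\bullet(w)\simeq\one^{B_\bullet(w)},$$
where, for a finite pointed set $J$, the cotensor $\one^J$ is the sum of one copy of $\one$ for each element other than the basepoint.
\end{ex}

\subsection{The two comonads}\label{sec:comonads}

Let $\Q$ be a cooperad, and let $T=\Sym_\Q$ be the associated comonad on $\C$, with comultiplication $\Delta$.

\begin{defn}
The $\infty$-category $\Coalg^{\nil}_\Q(\C)$ of \emph{conilpotent coalgebras} is the $\infty$-category $\Coalg_T(\C)$ of $T$-coalgebras.
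\end{defn}

Replacing the sum by a product does not give a comonad on $\C$, since the tensor product need not commute with infinite products. The product is therefore formed among pro-objects. There are full inclusions
$$\C\subset\Pro(\C)\subset\Cbar,$$
where $\Cbar$ is the opposite of the $\infty$-category of functors from $\C$ to spaces in a larger universe, and a pro-object $X$ corresponds to the functor $\Map(X,-)$. Since $\Cbar$ is the free completion of $\C$ under limits, each endofunctor of $\C$ extends to a limit-preserving endofunctor of $\Cbar$, compatibly with composition, and this extension preserves $\Pro(\C)$. We use the same symbol for a functor and its extensions. In particular, $T$ is a comonad on all three categories.

For a symmetric sequence $A$, let $\hSym_A$ be the endofunctor of $\Pro(\C)$ that preserves cofiltered limits and is given on $\C$ by
$$\hSym_A(X)=\{\Sym_{\tau_NA}(X)\}_N.$$
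The functor $A\mapsto\hSym_A$ is monoidal, and the projections form a monoidal transformation $\Sym_A\to\hSym_A$ (cf.~\cite[Appendix A]{heuts}). We thus obtain a comonad $\hT=\hSym_\Q$ on $\Pro(\C)$ and a morphism of comonads $\vp:T\to\hT$.

\begin{rmk}
The monoidality just asserted can be seen as follows. The monoidal $\infty$-category $\Pro(\SSeq)$ acts on $\Pro(\C)$. The pro-objects of sequences of bounded arity form a reflective subcategory, which contains $\I$ and is closed under $\circ$, and the reflection of $A\in\SSeq$ is $\{\tau_NA\}_N$. Since $\tau_N(A\circ B)\simeq\tau_N(\tau_MA\circ\tau_MB)$ for $M\geq N$, the reflection is a monoidal localization \cite[Proposition 2.2.1.9]{ha}.
\end{rmk}

\begin{defn}
The $\infty$-category $\Coalg^{\dpw}_\Q(\C)$ of \emph{divided power coalgebras} is the full subcategory of $\Coalg_{\hT}(\Pro(\C))$ on the coalgebras whose underlying object lies in $\C$. We write
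$$\Phi:\Coalg_T(\Pro(\C))\to\Coalg_{\hT}(\Pro(\C))$$
for the functor induced by $\vp$, and also for its restriction $\Coalg^{\nil}_\Q(\C)\to\Coalg^{\dpw}_\Q(\C)$.
\end{defn}

The functor $\Phi$ does not change underlying objects and is therefore conservative. For $X,Y\in\C$ we have
\begin{equation}\label{eqn:product}
\Map\big(X,\hSym_A(Y)\big)\simeq\prod_{n\geq1}\Map\big(X,(A(n)\otimes Y^{\otimes n})_{h\Sigma_n}\big).
\end{equation}
The structure map $\rho:D\to\hT D$ of a divided power coalgebra therefore amounts to a sequence of \emph{cooperations} $\rho_n:D\to(\Q(n)\otimes D^{\otimes n})_{h\Sigma_n}$.

\begin{notn}\label{notn:standard}
Let $F$ and $\hF$ denote the cofree coalgebra functors for $T$ and $\hT$. A $T$-coalgebra $E$ has a \emph{standard resolution} $E\to FT^\bullet E$, and a $\hT$-coalgebra $D$ has a standard resolution $D\to\hF\hT^\bullet D$. These are split on underlying objects and hence are limit diagrams, by the dual of \cite[\S 4.7.2--4.7.3]{ha}. For the same reason, $\Phi$ carries the standard resolution of $E$ to a limit diagram.
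\end{notn}

The comonads $T$ and $\hT$ induce ordinary comonads on homotopy categories, so that the following definition makes sense.

\begin{defn}
An \emph{$\ho T$-coalgebra} is a coalgebra $(D,\sigma:D\to TD)$ over the comonad induced by $T$ on $\ho\C$. A divided power coalgebra $(D,\rho)$ is \emph{conilpotent up to homotopy} if $D$ admits an $\ho T$-coalgebra structure $\sigma$ such that $\vp\sigma=\rho$ in $\ho\Pro(\C)$.
\end{defn}

\section{The recognition theorem}\label{sec:recognition}

The purpose of this section is to show that a condition on the cobar complex alone controls both the full faithfulness of $\Phi$ and its image.

\begin{defn}
A cooperad $\Q$ is \emph{asymptotically acyclic} if, for every $m\geq0$, the cosimplicial object $\Omega^\bullet(w)$ of $\ho(\C^{B\Sigma_w})$ is $m$-acyclic for all but finitely many $w$.
\end{defn}

\begin{thm}\label{thm:recognition}
If $\Q$ is an asymptotically acyclic cooperad in $\C$, then
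$$\Phi:\Coalg^{\nil}_{\Q}(\C)\to\Coalg^{\dpw}_{\Q}(\C)$$
is fully faithful, and its essential image consists of the coalgebras that are conilpotent up to homotopy.
\end{thm}

In two situations the condition can be read off from the cooperations.

\begin{cor}\label{cor:criteria}
Let $\Q$ be asymptotically acyclic, and let $D$ be a divided power coalgebra over $\Q$.
\begin{enumerate}
\item If $\rho_n$ is nullhomotopic for all but finitely many $n$, then $D$ is in the essential image of $\Phi$. The converse holds if $D$ is compact in $\C$.
\item If $\C=\Mod_k$ for a field $k$, then $D$ is in the essential image of $\Phi$ if and only if each class in $\pi_*D$ is annihilated by all but finitely many $\rho_n$.
\end{enumerate}
\end{cor}

\begin{rmk}
The natural candidate for a conilpotent model of $D$ is the totalization of a cosimplicial $T$-coalgebra $F\hT^\bullet D$. The difficulty is that $T$ involves an infinite sum and so does not commute with totalizations in $\C$. It does commute with them in $\Cbar$. We therefore form the totalization there and use asymptotic acyclicity to prove that the result lies in $\C$.
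\end{rmk}

We first establish a statement about symmetric sequences, then convert it into a statement about pro-objects, from which Theorem \ref{thm:recognition} follows formally.

\subsection{From the cobar complex to truncated resolutions}

Here we work in the ordinary monoidal category $\ho\SSeq$. Let $X^\bullet$ be the two-sided cobar construction
$$X^j=\Q\circ\Q^{\circ j}\circ\Q,$$
in which the cofaces apply the comultiplication to one of the $j+2$ factors, and the codegeneracies apply the counit to one of the $j$ middle factors. By (\ref{eqn:chains}), after omitting $\hat1$ and $\hat0$ at the two ends and renumbering, $X^j(w)$ is a sum indexed by arbitrary chains
$$\lambda_0\geq\dots\geq\lambda_j$$
of partitions of $\{1,\dots,w\}$. The coface $d^i$ maps the summand of a chain into the summands of the chains obtained from it by inserting a partition in position $i$. The codegeneracy $s^i$ vanishes on a summand unless $\lambda_i=\lambda_{i+1}$, in which case it deletes the repetition.

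\begin{notn}
For $N\geq1$, let
$$X^j_N=\Q\circ\tau_N(\Q^{\circ j})\circ\Q.$$
This is the summand of $X^j$ indexed by the chains in which every block of $\lambda_0$ contains at most $N$ blocks of $\lambda_j$. A chain violating this condition still violates it after a partition is inserted or a repetition is deleted. The complementary summands thus form a cosimplicial subobject, and the projections define a morphism of cosimplicial objects $q_N:X^\bullet\to X_N^\bullet$.
\end{notn}

The point of the next lemma is that $N$ does not depend on the arity.

\begin{lem}\label{lem:truncation}
If $\Omega^\bullet(w)$ is $m$-acyclic for all $w>N$, then $q_N$ is $m$-connected.
\end{lem}

\begin{proof}
The projection $\Omega^\bullet\to\tau_N\Omega^\bullet$ splits off the arities $w>N$ and is therefore $m$-connected. By Lemma \ref{lem:dold}, applied to the nonadditive functor $A\mapsto\Q\circ A\circ\Q$, the morphism
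\begin{equation}\label{eqn:graded}
\Q\circ\Omega^\bullet\circ\Q\to\Q\circ\tau_N\Omega^\bullet\circ\Q
\end{equation}
is $m$-connected as well. We show that (\ref{eqn:graded}) is an associated graded of $q_N$.

Since products of abelian groups are exact, we may fix an arity $w$. Call $|\lambda_j|-|\lambda_0|$ the \emph{width} of a chain $\lambda_0\geq\dots\geq\lambda_j$. Width takes values in $\{0,\dots,w-1\}$ and gives a $\Sigma_w$-equivariant decomposition of $X^j(w)$ and of $X^j_N(w)$. The codegeneracies and the inner cofaces preserve width, and they agree with those of $\Q\circ\Omega^\bullet\circ\Q$. The two outer cofaces do not decrease width, and their width-preserving components are those that repeat $\lambda_0$ and $\lambda_j$, respectively. By the counit axioms for $\Q$, these components are given by inserting $\eta$ next to the first and the last factor. They are thus the outer cofaces of $\Q\circ\Omega^\bullet\circ\Q$.

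It follows that for any $Y\in\C^{B\Sigma_w}$ the chain map
$$[X_N^\bullet(w),Y]\to[X^\bullet(w),Y]$$
respects the finite filtrations by width, and that its associated graded is obtained by applying $[-,Y]$ to (\ref{eqn:graded}) in arity $w$. The homology of its mapping cone therefore vanishes in degrees at most $m$.
\end{proof}

\subsection{From truncated resolutions to pro-objects}

Let $(D,\sigma)$ be an $\ho T$-coalgebra, and put $\rho=\vp\sigma$. Let $K^\bullet(D)$ be the cosimplicial object of $\ho\Pro(\C)$ with
$$K^j(D)=T\hT^jD,$$
in which $d^0=T\vp\circ\Delta$, the last coface is $T\hT^j\rho$, the other cofaces come from the comultiplication of $\hT$, and the codegeneracies come from its counit. It is coaugmented by $\sigma:D\to TD$. The coaugmented object is natural with respect to morphisms of $\ho T$-coalgebras. Moreover, $\vp$ induces a morphism of coaugmented cosimplicial objects $TT^\bullet D\to K^\bullet(D)$ from the standard resolution of $D$ in $\ho\C$.

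\begin{prop}\label{prop:resolution}
If $\Q$ is asymptotically acyclic, then for every $\ho T$-coalgebra $(D,\sigma)$ and every $Y\in\C$ the complex
$$\cdots\to[K^1(D),Y]\to[K^0(D),Y]\xrightarrow{\sigma^*}[D,Y]\to0$$
is exact.
\end{prop}

\begin{proof}
Suppose first that $D=TV$ is cofree. Then $TT^\bullet D=\Sym_{X^\bullet}(V)$. Since $\hT^j\simeq\hSym_{\Q^{\circ j}}$, and $T$ acts levelwise on pro-objects,
$$K^j(D)\simeq\{\Sym_{X^j_N}(V)\}_N,$$
and the map $TT^jD\to K^j(D)$ is induced by the split epimorphisms $q_N$. Consequently the chain map
\begin{equation}\label{eqn:union}
[K^\bullet(D),Y]\to[TT^\bullet D,Y]
\end{equation}
is injective, with image the increasing union of the subcomplexes $[\Sym_{X^\bullet_N}(V),Y]$.

Fix $m$. For all large $N$, the morphism $q_N$ is $m$-connected by Lemma \ref{lem:truncation}, and so is $\Sym_{q_N}(V)$ by Lemma \ref{lem:dold}. The quotient of $[TT^\bullet D,Y]$ by the $N^{\text{th}}$ subcomplex then has no homology in degrees at most $m$. Passing to the colimit over $N$ and letting $m$ vary, we see that (\ref{eqn:union}) is a quasi-isomorphism. Its target is a resolution of $[D,Y]$, because the standard resolution is split. This proves the proposition for cofree coalgebras.

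For general $D$, consider the double complex
$$M_{j,k}=\big[K^j(T^{k+1}D),Y\big],\qquad j,k\geq-1,$$
where $K^{-1}$ is the identity. It is well defined because $D\to T^{\bullet+1}D$ is a diagram of $\ho T$-coalgebras. For each $j\geq -1$, the complex $M_{j,\bullet}$ is obtained by applying a functor on $\ho\C$ to a split coaugmented cosimplicial object, so it is exact. Hence the total complex is exact. For each $k\geq0$, the complex $M_{\bullet,k}$ is exact by the cofree case. The remaining complex $M_{\bullet,-1}$ must then be exact too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:recognition} and of Corollary \ref{cor:criteria}}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
Every object in the essential image of $\Phi$ is clearly conilpotent up to homotopy. Conversely, let $(D,\rho)$ be conilpotent up to homotopy, and choose an $\ho T$-coalgebra structure $\sigma$ with $\vp\sigma=\rho$.

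For $Z\in\Pro(\C)$ there are equivalences
$$\Map(\Phi C',\hF Z)\simeq\Map(C',Z)\simeq\Map(C',FZ),$$
natural in $C'\in\Coalg_T(\Pro(\C))$. The cosimplicial presheaf $C'\mapsto\Map(\Phi C',\hF\hT^\bullet D)$ is therefore represented by a cosimplicial object $K^\bullet$ of the $\infty$-category $\Coalg_T(\Pro(\C))$, with $K^j=F\hT^jD$. It comes with a cosimplicial map
$$\ve:\Phi K^\bullet\to\hF\hT^\bullet D,$$
given on underlying objects by $\vp$. Under this construction, the coalgebra map $\hF Z\to\hF Z'$ adjoint to $g:\hT Z\to Z'$ induces the coalgebra map $FZ\to FZ'$ adjoint to $g\vp$. Applying this to the cofaces and codegeneracies of the standard resolution, we find that the image of $K^\bullet$ in $\ho\Pro(\C)$ is $K^\bullet(D)$.

Since $T$ preserves limits in $\Cbar$, the limit $C=\Tot K^\bullet$ exists in $\Coalg_T(\Cbar)$ and is computed in $\Cbar$, by the dual of \cite[Corollary 4.2.3.5]{ha}. The split cosimplicial object $\hT^{\bullet+1}D$ has limit $D$ in $\Cbar$. Thus $\ve$ induces a map $C\to D$ in $\Cbar$, which we claim is an equivalence. By the definition of $\Cbar$, the claim is that
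\begin{equation}\label{eqn:realization}
\big|\Map(\hT^{\bullet+1}D,Y)\big|\to\big|\Map(K^\bullet,Y)\big|
\end{equation}
is an equivalence for all $Y\in\C$, the mapping spaces being taken in $\Pro(\C)$.

As $\Pro(\C)$ is stable, (\ref{eqn:realization}) is obtained by applying $\Omega^\infty$ to the realization of a map of simplicial connective spectra. On the $E^2$-terms of the associated first quadrant spectral sequences, it induces
$$H_s[\hT^{\bullet+1}D,\Sigma^{-t}Y]\to H_s[K^\bullet(D),\Sigma^{-t}Y].$$
Both complexes are resolutions of $[D,\Sigma^{-t}Y]$, the first because it is split and the second by Proposition \ref{prop:resolution}. The map between them respects the augmentations since $\vp\sigma=\rho$. We therefore have an isomorphism on $E^2$, which proves the claim.

It follows that the underlying object of $C$ lies in $\C$, so that $C$ is a conilpotent coalgebra. The cone $\Phi C\to\Phi K^\bullet\to\hF\hT^\bullet D$ defines a morphism $u:\Phi C\to D$, which is an equivalence by the claim. Hence $D$ is in the essential image of $\Phi$. Moreover, for every conilpotent coalgebra $C'$, the map $f\mapsto u\circ\Phi f$ is the composite equivalence
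\begin{equation}\label{eqn:adjoint}
\Map(C',C)\simeq\Tot\Map(C',K^\bullet)\simeq\Tot\Map(\Phi C',\hF\hT^\bullet D)\simeq\Map(\Phi C',D).
\end{equation}

Finally, let $E$ be a conilpotent coalgebra, and apply the above to $D=\Phi E$. By (\ref{eqn:adjoint}) there is a morphism $v:E\to C$ with $u\circ\Phi v\simeq\mathrm{id}$. Since $u$ is an equivalence and $\Phi$ is conservative, $v$ is an equivalence. Composing (\ref{eqn:adjoint}) with $v_*$, we conclude that $\Map(C',E)\to\Map(\Phi C',\Phi E)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criteria}]
Any map $\sigma:D\to TD$ with $\vp\sigma=\rho$ is counital, and the two maps $\Delta\sigma$ and $(T\sigma)\sigma$ from $D$ to $T^2D$ become homotopic in $\hT^2D$. Indeed, $\vp$ is a morphism of comonads, and $\rho$ is counital and coassociative.

(1) If $\rho_n$ is null for $n>N$, let $\sigma=\sum_{n\leq N}\rho_n$, so that $\vp\sigma=\rho$ by (\ref{eqn:product}). Both $\Delta\sigma$ and $(T\sigma)\sigma$ factor through the summand $\Sym_{\tau_{N^2}(\Q\circ\Q)}(D)$ of $T^2D$. The projection onto this summand factors through $\hT^2D$, so the two maps are homotopic. Conversely, if $D$ is compact, then any map $D\to TD$ factors through a finite sum.

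(2) Here $\ho\C$ is the category of graded vector spaces, and the stated condition says precisely that $\rho$ lifts to a map $\sigma:D\to TD$. Coassociativity is automatic, since $[D,T^2D]\to[D,\hT^2D]$ is injective by (\ref{eqn:product}).
\end{proof}

\section{The commutative cooperad: finitely many primes}\label{sec:finite}

From now on $\Q=\Com$, unless we say otherwise. We verify the hypothesis of Theorem \ref{thm:recognition}, with an explicit range.

\begin{thm}\label{thm:finite}
Let $\ell\geq2$, and suppose that every prime greater than $\ell$ is invertible in $\C$. Then $\Omega^\bullet(w)$ is $m$-acyclic in $\ho(\C^{B\Sigma_w})$ whenever $w>\ell^m$. In particular, $\Com$ is asymptotically acyclic in $\C$.
\end{thm}

\begin{rmk}
The reduced homology of $B_\bullet(w)$ is concentrated in degree $w-1$, which suffices if $\C$ is rational. In general we need an equivariant contraction. We obtain one over each Sylow subgroup from the connectivity of fixed points and then apply the transfer, as in Webb's treatment of group actions on simplicial complexes \cite{webb}.
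\end{rmk}

\subsection{Fixed points of $p$-groups}

For $w\geq2$, let $\Pi_w$ denote the poset of partitions of $\{1,\dots,w\}$ other than $\hat0$ and $\hat1$. We regard the empty space as a sphere of dimension $-1$. The following result of Arone and Brantner, which builds on \cite{adl}, is stated in \cite[\S 1, ``Fixed Points'']{ab}.

\begin{thm}[Arone--Brantner]\label{thm:ab}
Let $H\subset\Sigma_w$ be a $p$-group. If $H\cong(\Z/p)^k$ acts freely on $\{1,\dots,w\}$, with $w=rp^k$, then $|\Pi_w|^H$ is homotopy equivalent to a wedge of spheres of dimension $r+k-3$. Otherwise $|\Pi_w|^H$ is contractible.
\end{thm}

The case $k=0$ is the classical description of $|\Pi_w|$.

\begin{lem}\label{lem:fixed}
If $H\subset\Sigma_w$ is a $p$-group and $w>p^m$, then $\widetilde H_i\big(B_\bullet(w)^H;\Z\big)=0$ for all $i\leq m$.
\end{lem}

\begin{proof}
The nondegenerate $j$-simplices of $B_\bullet(w)^H$ other than the basepoint are the strict chains $\hat1>\lambda_1>\dots>\lambda_{j-1}>\hat0$ of $H$-invariant partitions. The reduced normalized chain complex is thus the augmented chain complex of $|\Pi_w|^H$, shifted up by two. By Theorem \ref{thm:ab}, its homology is zero or is concentrated in a degree $r+k-1$ with $w=rp^k$. Since $r\leq p^{r-1}$, we have $p^m<w\leq p^{r+k-1}$, whence $r+k-1>m$.
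\end{proof}

\begin{lem}\label{lem:sylow}
If $P\subset\Sigma_w$ is a $p$-group and $w>p^m$, then the restriction of $\Omega^\bullet(w)$ to $\ho(\C^{BP})$ is $m$-acyclic, for any $\C$.
\end{lem}

\begin{proof}
Let $\mathsf O$ be the additive category obtained from the orbit category of $P$ by taking free abelian groups on the sets of morphisms and adjoining finite direct sums. A finite pointed $P$-set $J$ determines an object $\langle J\rangle$ of $\mathsf O$, the sum of its orbits other than the basepoint. This is functorial for pointed $P$-maps, an orbit that is sent to the basepoint being mapped by zero. By construction, $\mathsf O(P/H,\langle J\rangle)$ is the reduced free abelian group on $J^H$.

Lemma \ref{lem:fixed} therefore says that $\langle B_\bullet(w)\rangle$ is an $m$-acyclic cosimplicial object of $\mathsf O^{op}$. The assignment $P/H\mapsto\one^{(P/H)_+}$ extends to an additive functor $\mathsf O^{op}\to\ho(\C^{BP})$, which sends $\langle B_\bullet(w)\rangle$ to $\Omega^\bullet(w)$ by Example \ref{ex:com}. We conclude by Lemma \ref{lem:dold}.
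\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $w>\ell^m$. For each prime $p\leq\ell$, choose a Sylow $p$-subgroup $P_p$ of $\Sigma_w$. By Lemma \ref{lem:sylow}, the restriction of $\Omega^\bullet(w)$ to each $P_p$ is $m$-acyclic. The greatest common divisor of the indices $[\Sigma_w:P_p]$ has no prime factor at most $\ell$ and is thus invertible in $\C$. Lemma \ref{lem:transfer} now applies.
\end{proof}

\begin{ex}
For the associative cooperad no condition on $\C$ is needed. The bar construction of the associative operad in arity $w$ is $(\Sigma_w)_+\wedge(\Delta[1]/\partial\Delta[1])^{\wedge(w-1)}$. Its cobar complex is therefore induced from the trivial group and is $(w-2)$-acyclic for $w\geq 2$. Theorem \ref{thm:recognition} thus applies to coassociative coalgebras in any $\C$, including spectra.
\end{ex}

\section{The commutative cooperad: infinitely many primes}\label{sec:infinite}

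We now prove that the hypothesis on primes cannot be weakened for module categories. Let $R$ be an $\mathbb E_\infty$-ring and $\C=\Mod_R$. For $W\in\C$, let $\triv W$ denote the conilpotent coalgebra obtained from $W$ by means of $\eta:\I\to\Q$.

\begin{thm}\label{thm:infinite}
Let $U=\Sigma^{-3}R$ and $W=\Sigma^{-1}R$. If infinitely many primes are noninvertible in $\pi_0R$, then
$$\pi_0\Map(\triv U,\triv W)\to\pi_0\Map(\Phi\triv U,\Phi\triv W)$$
is not surjective.
\end{thm}

Each noninvertible odd prime $p$ contributes a morphism of arity $p$ and cobar filtration one. The sum of all these morphisms makes sense among divided power coalgebras, but not among conilpotent ones.

\subsection{Morphisms between trivial coalgebras}

For $w\geq1$, consider the cosimplicial $R$-module
$$Z_w^\bullet=\big(\Omega^\bullet(w)\otimes W^{\otimes w}\big)_{h\Sigma_w}.$$
Mapping $\triv U$ into the standard resolution of $\triv W$ yields $\Map(U,-)$ applied to the two-sided cobar construction of the coaugmented comonad $T$, evaluated at $W$. The same holds for $\hT$. Since $\Sym\to\hSym$ is a monoidal transformation, the two cobar constructions and the map between them are $\Sym_{\Omega^\bullet}(W)\to\hSym_{\Omega^\bullet}(W)$. Using (\ref{eqn:product}), we can therefore identify the map in Theorem \ref{thm:infinite} with the canonical homomorphism
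\begin{equation}\label{eqn:comparison}
\pi_{-3}\Tot\Big(\bigoplus_{w}Z^\bullet_w\Big)\to\prod_w\pi_{-3}\Tot Z_w^\bullet.
\end{equation}

\begin{lem}\label{lem:support}
If $(x_w)_w$ is in the image of \textup{(\ref{eqn:comparison})}, then $x_w$ maps to zero in $\pi_{-3}\Tot_1Z_w^\bullet$ for all but finitely many $w$.
\end{lem}

\begin{proof}
The partial totalization $\Tot_1$ is a finite limit and so commutes with direct sums. The composite of (\ref{eqn:comparison}) with the map to $\prod_w\pi_{-3}\Tot_1Z_w^\bullet$ therefore factors through $\bigoplus_w\pi_{-3}\Tot_1Z_w^\bullet$.
\end{proof}

\subsection{The contribution of one prime}

Fix an odd prime $p$. We use the following observation twice. If a group $H$ of order prime to $p$ acts on a spectrum $E$, and some element of $H$ acts on $\pi_*E$ by $-1$, then
\begin{equation}\label{eqn:sign}
(E_{hH})_{(p)}\simeq0,
\end{equation}
since the homotopy groups of the left-hand side are the coinvariants of $\pi_*E_{(p)}$.

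The next two lemmas are a form of the well-known description of the $p^{\text{th}}$ Goodwillie layer of the identity at an odd sphere (cf.~\cite{am}). We include the short proofs.

\begin{lem}\label{lem:layer}
The map $\Tot Z_p^\bullet\to\Tot_1Z_p^\bullet\simeq\Sigma^{-1}(W^{\otimes p})_{h\Sigma_p}$ is a $p$-local equivalence.
\end{lem}

\begin{proof}
The fiber of $\Tot_jZ_p^\bullet\to\Tot_{j-1}Z_p^\bullet$ is the $j$-fold desuspension of the $j^{\text{th}}$ normalized term. By Example \ref{ex:com}, this term is the sum of the modules $(W^{\otimes p})_{hH}$, where $H$ runs over the stabilizers of a set of orbit representatives of the strict chains $\hat1=\lambda_0>\dots>\lambda_j=\hat0$. There is no such chain if $j=0$ or $j\geq p$, so the tower is finite. If $j=1$, there is exactly one, with stabilizer $\Sigma_p$.

Suppose that $j\geq2$. A $p$-cycle preserves no partition other than $\hat0$ and $\hat1$, so $H$ has order prime to $p$. Moreover, $H$ contains the transposition of any two elements in the same block of $\lambda_{j-1}\neq\hat 0$. A transposition acts by $-1$ on $\pi_*W^{\otimes p}$, since $W$ is an odd suspension of $R$. The $j^{\text{th}}$ term thus vanishes $p$-locally by (\ref{eqn:sign}).
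\end{proof}

Let $V$ denote the reduced standard representation of $\Sigma_p$, of dimension $p-1$. Then $W^{\otimes p}\simeq\Sigma^{-1}R\otimes\sph^{-V}$, and so
\begin{equation}\label{eqn:tot1}
\pi_{-3}\Tot_1Z_p^\bullet\cong\pi_{-1}\big(R\otimes(\sph^{-V})_{h\Sigma_p}\big),
\end{equation}
where tensor products with spectra are formed over $\sph$.

\begin{lem}\label{lem:fiber}
After localization at $p$ there is a fiber sequence
$$(\sph^{-V})_{h\Sigma_p}\to\Sigma^\infty_+B\Sigma_p\xrightarrow{\tr}\sph,$$
in which the restriction of $\tr$ to the basepoint of $B\Sigma_p$ has degree $p$.
\end{lem}

\begin{proof}
The unit sphere of $V$ is the boundary $\partial$ of the simplex with vertices $1,\dots,p$. Dualizing $\partial_+\to S^0\to S^V$ gives an equivariant fiber sequence $\sph^{-V}\to\sph\to\sph^{\partial_+}$. Filter $\partial$ by skeleta. The faces with $k$ vertices, where $1\leq k\leq p-1$, contribute to $\sph^{\partial_+}$ a spectrum induced from an action of $\Sigma_k\times\Sigma_{p-k}$ on $\sph^{1-k}$. If $k\geq2$, a transposition in $\Sigma_k$ acts with degree $-1$, so the homotopy orbits vanish $p$-locally by (\ref{eqn:sign}). Restriction to the vertices therefore gives $p$-local equivalences
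$$(\sph^{\partial_+})_{h\Sigma_p}\to\Sigma^\infty_+B\Sigma_{p-1}\to\sph.$$
On the basepoint, the resulting map $\tr$ is the diagonal $\sph\to\sph^{\oplus p}$ followed by the sum.
\end{proof}

To detect a class in (\ref{eqn:tot1}) for arbitrary $R$, we use the main theorem of \cite{mnn}.

\begin{thm}[Mathew--Naumann--Noel]\label{thm:mnn}
If $A$ is an $\mathbb E_\infty$-ring, then every element in the kernel of the Hurewicz map $\pi_*A\to H_*(A;\Z)$ is nilpotent.
\end{thm}

\begin{prop}\label{prop:nonzero}
If the odd prime $p$ is not invertible in $\pi_0R$, then the homomorphism $\pi_{-3}\Tot Z_p^\bullet\to\pi_{-3}\Tot_1Z_p^\bullet$ is nonzero.
\end{prop}

\begin{proof}
By Lemma \ref{lem:layer}, it is enough to show that the group (\ref{eqn:tot1}) is nonzero after localization at $p$. Let $A=R_{(p)}$. By Lemma \ref{lem:fiber}, the localized group contains the cokernel of
$$\tr_*:\pi_0(A\otimes\Sigma^\infty_+B\Sigma_p)\to\pi_0A.$$
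Suppose that $\tr_*$ is surjective. Using the splitting $\Sigma^\infty_+B\Sigma_p\simeq\sph\oplus\Sigma^\infty B\Sigma_p$, we can then write
$$1=pa+t,$$
where $a\in\pi_0A$, and $t$ is the image of an element of $\pi_0(A\otimes\Sigma^\infty B\Sigma_p)$. The restriction $\Sigma^\infty B\Sigma_p\to\sph_{(p)}$ of $\tr$ becomes null after tensoring with $H\Z$, because $\widetilde H^0(B\Sigma_p;\Z_{(p)})=0$. Hence $t$ is in the kernel of the Hurewicz map of $A$ and is nilpotent by Theorem \ref{thm:mnn}. It follows that $pa=1-t$ is a unit, which is impossible since $\pi_0A/p=\pi_0R/p\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For each odd prime $p$ that is not invertible in $\pi_0R$, Proposition \ref{prop:nonzero} provides a class $x_p\in\pi_{-3}\Tot Z_p^\bullet$ with nonzero image in $\pi_{-3}\Tot_1Z_p^\bullet$. Put $x_w=0$ for all other $w$. By Lemma \ref{lem:support}, the element $x=(x_w)_w$ is not in the image of (\ref{eqn:comparison}).
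\end{proof}

\begin{rmk}
In this situation a conilpotent structure on a divided power coalgebra need not be unique. Let $E=\triv(U\oplus W)$, so that $\Phi E$ is the coproduct of $\Phi\triv U$ and $\Phi\triv W$, with inclusions $i_U$ and $i_W$. The group structure on morphisms between trivial coalgebras used in (\ref{eqn:comparison}) is natural in the target module. Consider the endomorphism $\alpha$ of $\Phi E$ with components $i_U+i_Wx$ and $i_W$. Since $x_1=0$, its underlying map is the identity, so $\alpha$ is an automorphism. It is not in the image of $\Phi$, because $\alpha i_U$ followed by the projection to $\Phi\triv W$ is $x$. The space of lifts of $\Phi E$ to a conilpotent coalgebra is therefore disconnected.
\end{rmk}

\subsection{Completions of spectral Lie algebras}

Let $\Op$ be a reduced operad in $\C$, with bar construction $\Q$, where for the moment $\C$ and $\Q$ are arbitrary. We recall the following facts from \cite[\S 3]{fg} and \cite[\S 2]{heuts}. There is a functor $\indec^{\nil}$ from $\Op$-algebras to $\Coalg^{\nil}_\Q(\C)$ that sends the free algebra on $U$ to $\triv U$ and the trivial algebra on $U$ to $FU$. Both $\indec^{\nil}$ and $\Phi\circ\indec^{\nil}$ have right adjoints, denoted $\prim^{\nil}$ and $\prim$, and there is a natural map
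$$\theta_E:\prim^{\nil}E\to\prim\Phi E.$$
For $E=\indec^{\nil}A$, the source of $\theta_E$ is by definition the homological completion of $A$, and its target is the nilpotent completion by \cite[Theorem 2.1]{heuts}. Trivial algebras are always homologically complete.

\begin{lem}\label{lem:good}
The following conditions are equivalent.
\begin{enumerate}
\item The map $\Map(\triv U,E)\to\Map(\Phi\triv U,\Phi E)$ is an equivalence for every $U\in\C$ and every conilpotent coalgebra $E$.
\item The natural map from the homological to the nilpotent completion is an equivalence for every $\Op$-algebra.
\item The operad $\Op$ has good completion.
\end{enumerate}
\end{lem}

The equivalence of (2) and (3) is due to Heuts \cite[\S 2]{heuts}.

\begin{proof}
By adjunction, the map in (1) is obtained by mapping the free algebra on $U$ into $\theta_E$. Thus (1) holds if and only if $\theta_E$ is an equivalence for all $E$, and this implies (2). Applying (2) to trivial algebras gives (3). Finally, (3) says that $\theta_E$ is an equivalence whenever $E$ is cofree. Both $\prim^{\nil}$ and $\prim\Phi$ carry standard resolutions to limit diagrams (Notation \ref{notn:standard}), so $\theta_E$ is then an equivalence for all $E$.
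\end{proof}

The spectral Lie operad $\Lie$ is the cobar construction of $\Com$ \cite{ching}, and its bar construction is again $\Com$, by a theorem of Ching (see \cite[\S 3]{heuts}). In view of Lemma \ref{lem:good}, the result below proves Theorem \ref{thm:intro3}.

\begin{thm}\label{thm:lie}
If all but finitely many primes are invertible in $\C$, then $\Lie$ has good completion in $\C$. The converse holds if $\C=\Mod_R$ for an $\mathbb E_\infty$-ring $R$.
\end{thm}

\begin{proof}
If all but finitely many primes are invertible, then $\Phi$ is fully faithful by Theorems \ref{thm:recognition} and \ref{thm:finite}, so condition (1) of Lemma \ref{lem:good} holds. If infinitely many primes are noninvertible in $\pi_0R$, then that condition fails in $\Mod_R$ by Theorem \ref{thm:infinite}.
\end{proof}

\appendix

\section{Cosimplicial objects in additive categories}\label{appendix}

We collect here the two general facts about connectivity used in Sections \ref{sec:recognition} and \ref{sec:finite}. If $X^\bullet$ is a cosimplicial object of an additive category $\A$, and $Y\in\A$, then $\A(X^\bullet,Y)$ is a simplicial abelian group, which we also regard as a chain complex.

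\begin{defn}\label{defn:connected}
Let $m\geq0$. A morphism $g:X^\bullet\to X'^\bullet$ of cosimplicial objects of $\A$ is \emph{$m$-connected} if, for every $Y\in\A$, the mapping cone of
$$g^*:\A(X'^\bullet,Y)\to\A(X^\bullet,Y)$$
has no homology in degrees at most $m$. The object $X^\bullet$ is \emph{$m$-acyclic} if $X^\bullet\to0$ is $m$-connected, i.e., if $H_i\A(X^\bullet,Y)=0$ for all $Y$ and all $i\leq m$.
\end{defn}

The first lemma is a version of Dold's homotopy invariance for nonadditive functors \cite{dold}.

\begin{lem}\label{lem:dold}
Any functor $G:\A\to\A'$ between additive categories, additive or not, preserves $m$-connected morphisms. If $G(0)=0$, then it also preserves $m$-acyclic objects.
\end{lem}

\begin{proof}
Let $g:X^\bullet\to X'^\bullet$ be $m$-connected, and let $\A_0\subset\A$ be the small full subcategory on the objects $X^j$ and $X'^j$. We show that for every functor $M$ from $\A_0^{op}$ to abelian groups, the cone of $M(g)$ has no homology in degrees at most $m$. The lemma is the case $M=\A'(G(-),Y')$.

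Suppose first that $M$ is the free abelian group on the set-valued functor $\A(-,Y)$, with $Y\in\A_0$. The homotopy groups of a simplicial abelian group, at any basepoint, are its homology groups, so $g^*$ is an $m$-connected map of simplicial sets. Its relative integral homology therefore vanishes in degrees at most $m$, as required. An arbitrary $M$ has a left resolution by direct sums of such functors, and the assertion follows from the spectral sequence of the resulting first quadrant double complex.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $H_1,\dots,H_r$ be subgroups of a finite group $G$ such that the greatest common divisor $d$ of their indices is invertible in $\C$. A cosimplicial object $X^\bullet$ of $\ho(\C^{BG})$ is $m$-acyclic if its restriction to each $\ho(\C^{BH_i})$ is.
\end{lem}

\begin{proof}
Let $e_i$ be the composite $\one\to\one\otimes(G/H_i)_+\to\one$ of the transfer and the projection in $\C^{BG}$. Its underlying map is multiplication by $[G:H_i]$. Choose integers $a_i$ with $\sum_ia_i[G:H_i]=d$. Then $e=\sum_ia_ie_i$ is an equivalence, since equivalences in $\C^{BG}$ are detected in $\C$. The automorphism $X^\bullet\otimes e$ of $X^\bullet$ factors through
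$$\bigoplus_iX^\bullet\otimes(G/H_i)_+\cong\bigoplus_i\operatorname{Ind}_{H_i}^G\operatorname{Res}^G_{H_i}X^\bullet,$$
which is $m$-acyclic by Lemma \ref{lem:dold}. Thus $X^\bullet$ is a retract of an $m$-acyclic object.
\end{proof}

\end{document}
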